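\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1truein]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\rksat}{\mathrm{rk}\text{-}\mathrm{sat}}
\newcommand{\rhosat}{\rho\text{-}\mathrm{sat}}
\newcommand{\cl}{\mathrm{cl}}

\title{Weak saturation rank and weak saturation number:\\ a linear gap and a counterexample to Tuza's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weak saturation number $\wsat(K_n,F)$ is the least size of an $n$-vertex graph that can be completed to $K_n$ edge by edge, with each new edge lying in a new copy of $F$. It equals $c_Fn+o(n)$ for some constant $c_F$. Terekhov and Zhukovskii proved that the best lower bound given by Kalai's linear algebraic method is eventually $a_Fn+C_F$ with an integer $a_F$, so the method loses the fractional part of $c_F$. They asked whether a multigraph version of the method is always tight. We show that it is not. For an absolute constant $\eta>0$, there are connected graphs $F$ with arbitrarily large $c_F$ for which matroids, matroids on multigraphs, and even polymatroids give at most $(1-\eta)\wsat(K_n,F)$. Thus $c_F-a_F$ can be of the same order as $c_F$. We also construct a connected graph $F$ with $\wsat(K_n,F)=c_Fn+\Theta(n/\log n)$. This disproves Tuza's conjecture from 1992 that the second-order term is always bounded.
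\end{abstract}

\section{Introduction}
\label{sc:intro}

Graph bootstrap percolation is a monotone cellular automaton on the edges of a graph that goes back to Bollob\'as~\cite{bol}. Fix a graph $F$ without isolated vertices. In an {\it $F$-bootstrap percolation process}, edges are added to a graph one by one, and each of them has to complete a copy of $F$. A graph $H$ on $[n]:=\{1,\ldots,n\}$ is {\it weakly $F$-saturated} if some such process leads from $H$ to $K_n$. The smallest number of edges $e(H)$ in such a graph is the {\it weak saturation number} $\wsat(K_n,F)$. Alon~\cite{Alon85} proved that the limit $c_F:=\lim_{n\to\infty}\wsat(K_n,F)/n$ always exists.

Lower bounds on weak saturation numbers are usually algebraic. This is the case for cliques~\cite{Alon85,Frankl82,Kalai85} and for balanced complete bipartite graphs~\cite{Kalai85,KMM}, see also~\cite{BBMR,PikhurkoPhD}. Kalai~\cite{Kalai85} put the method into the following general form. A matroid on $E(K_n)$ with rank function $\rho$ is {\it weakly $F$-saturated} if
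\begin{equation}
\rho(E(F')\setminus e)=\rho(E(F'))\quad\text{for every copy $F'\subset K_n$ of $F$ and every $e\in E(F')$.}
\label{eq:cycle}
\end{equation}
The largest rank of such a matroid, called the {\it weak saturation rank} and denoted by $\rksat(K_n,F)$, is a lower bound on $\wsat(K_n,F)$. Terekhov and Zhukovskii~\cite{TZrank} proved that, for every $F$, there are integers $a_F,C_F$ such that
\begin{equation}
\rksat(K_n,F)=a_Fn+C_F\quad\text{for all large $n$.}
\label{eq:TZ}
\end{equation}
Consequently, Kalai's method fails whenever $c_F$ is not an integer, and such graphs abound~\cite{AH,TZcomb}.

This argument only yields $a_F\leq\lfloor c_F\rfloor$. The loss that it detects is less than 1, which is negligible when $c_F$ is large. Moreover, two extensions of the method remove the integrality obstruction. The first one, from~\cite{TZrank}, uses matroids on the multigraph $K_n^q$ in which every edge has multiplicity $q$. Let $F^q_e$ be obtained from $F$ by giving multiplicity $q$ to all edges except $e$. Let $\rksat_q(K_n,F)$ be the largest rank of a matroid on $E(K_n^q)$ in which all copies of all $F_e^q$, $e\in E(F)$, are unions of circuits. It was asked in~\cite[Section 6]{TZrank} whether every $F$ admits a $q$ with $\wsat(K_n,F)=\frac1q\rksat_q(K_n,F)$. The second extension is due to Terekhov~\cite{Terekhov}. A {\it $1$-polymatroid} on $E(K_n)$ is a non-decreasing submodular real function $\rho$ on sets of edges such that $0\leq\rho(A)\leq|A|$. Let $\rhosat(K_n,F)$ be the maximum of $\rho(E(K_n))$ over all 1-polymatroids satisfying~\eqref{eq:cycle}. This is the strongest of the three bounds.

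\begin{lemma}[cf.~\cite{Terekhov,TZrank}]
For all $F,n,q$, we have $\frac1q\rksat_q(K_n,F)\leq\rhosat(K_n,F)\leq\wsat(K_n,F)$.
\label{lm:chain}
\end{lemma}

For the first inequality, let $q\rho(A)$ be the rank of the set of all instances of edges from $A$. The second one holds because $\rho$ does not change along an $F$-bootstrap percolation process. Note that $\rksat_1=\rksat$.

In this paper, we show that the failure of the linear algebraic approach is much larger than a rounding error, and that neither extension repairs it. In Section~\ref{sc:gap}, we find an {\it absolute} constant $\eta>0$ and connected graphs $F$ with arbitrarily large $c_F$ such that
$$
\rhosat(K_n,F)\leq(1-\eta)\,\wsat(K_n,F)\quad\text{for all large $n$.}
$$
This gives a negative answer to the above question, even in its asymptotic form. It also shows that $c_F-a_F$ is unbounded, and that its largest possible order of magnitude is linear in the minimum degree $\delta(F)$. We are not aware of any earlier example with $c_F-a_F\geq1$.

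The formula~\eqref{eq:TZ} was presented in~\cite{TZrank} as the rank version of a conjecture of Tuza~\cite{Tuza}, which asserts that $\wsat(K_n,F)=c_Fn+O(1)$ for every graph $F$. The lower bound in this conjecture always holds~\cite{TZcomb}. The upper bound is known when $c_F=\delta(F)-1$ and when $F$ is connected with $\delta(F)=2$~\cite{TZcomb}, and Ascoli and He~\cite{AH} proved it when $c_F<\delta(F)/2$. In Section~\ref{sc:tuza}, we show that the conjecture is false: there is a connected graph $F$ with
$$
\wsat(K_n,F)=c_Fn+\Theta(n/\log n).
$$
So~\eqref{eq:TZ} has no analogue for the weak saturation number, and the $o(n)$ error in Alon's theorem cannot be replaced by $O(n^{1-\varepsilon})$ for any $\varepsilon>0$.

We use two known ideas. One is to encode several rules in a single graph $F$ and to embed the parts that are not in use into a large clique~\cite{AH,Terekhov,TZrank}. The other is to count the edges of $H$ at the moment when their vertices first take part in the process~\cite{AH,TZcomb}. Both lower bounds also rely on the following observation. Call a graph {\it $F$-closed} if none of its missing edges completes a copy of $F$. Then the only $F$-closed graph on $[n]$ containing a weakly $F$-saturated graph is $K_n$.

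Section~\ref{sc:open} lists the questions that we leave open.

\section{A linear gap for the weak saturation rank}
\label{sc:gap}

\begin{theorem}
There exists $\eta>0$ with the following property. For every $\delta_0$, there is a connected graph $F$ with $\delta(F)\geq\delta_0$ such that, for all large enough $n$,
$$
\rhosat(K_n,F)\leq(1-\eta)\,\wsat(K_n,F).
$$
For these graphs, $c_F-a_F\geq\eta c_F\geq\eta\,\delta(F)/3$.
\label{th:gap}
\end{theorem}

The source of the gap is the difference between fractional and integral covers. A polymatroid pays only for a fractional cover, whereas a percolation process has to pay for an integral one. We use a standard example: the $k$-subsets of $[2k]$ have a fractional transversal of weight 2, but no transversal of size $k$.

\subsection{The graph $F$}

Let $s\geq10$ be an integer, and set
$$
k=720,\qquad h=2k+\binom{2k}{k},\qquad t=7200s,\qquad m=ht.
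$$
Let $B$ be the complete $h$-partite graph with classes of sizes $m+t,m+2t,\ldots,m+ht=2m$. We label the classes, in any order, by $P_i$, $i\in[2k]$, and $Q_J$, $J\in\binom{[2k]}{k}$. Since the sizes are distinct, every copy of $B$ carries such a labelling. Let $T=|V(B)|$, so that $hm<T\leq2hm=14400h^2s$. Consider the family $\mathcal N$ of the following subsets of $V(B)$:
\begin{itemize}
\item for every $J$ and every $i\in J$, a set $N_{i,J}$ consisting of $s$ vertices of $P_i$ and one vertex of $Q_J$;
\item for every $i$, a set $N_i$ consisting of all classes $Q_J$ and one vertex of $P_i$.
\end{itemize}
The choice of vertices within a class is immaterial, by symmetry. To get $F$, take a clique $Z$ of size $T+1$ with a distinguished vertex $w$. For every $N\in\mathcal N$, add a new disjoint copy $B_N$ of $B$ and join $w$ to the set $N$ in this copy. Then $F$ is connected and $T-2m\leq\delta(F)\leq T$.

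\begin{lemma}
$\rhosat(K_n,F)\leq(e(B)+2s^2)\,n/T+O(1)$.
\label{lm:rank-upper}
\end{lemma}

\begin{lemma}
$\wsat(K_n,F)>(e(B)+3s^2)\,n/T$ for all $n>T$.
\label{lm:wsat-lower}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Let $\eta=\frac12(14400h^2)^{-2}$, which does not depend on $s$. We have $s^2/(e(B)+3s^2)\geq s^2/T^2\geq2\eta$. Hence the two lemmas give $\rhosat(K_n,F)\leq(1-2\eta)\wsat(K_n,F)+O(1)$. Also, $c_F\geq e(B)/T\geq T/3\geq\delta(F)/3$, and $\delta(F)\to\infty$ as $s\to\infty$. The bound on $a_F$ follows from Lemma~\ref{lm:chain}.
\end{proof}

\subsection{Upper bound on the rank}

\begin{proof}[Proof of Lemma~\ref{lm:rank-upper}]
Let $\rho$ be a 1-polymatroid satisfying~\eqref{eq:cycle}, and let $\cl(A)=\{e:\rho(A\cup e)=\rho(A)\}$. By submodularity, $\rho(\cl(A))=\rho(A)$ and the graph $\cl(A)$ is $F$-closed. It suffices to prove that, for disjoint vertex sets $K,U$ with $|K|\geq2|V(F)|$ and $|U|=T$,
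\begin{equation}
\rho\left(\tbinom{K\cup U}{2}\right)\leq\rho\left(\tbinom K2\right)+e(B)+2s^2.
\label{eq:increment}
\end{equation}
Place $B$ on $U$ and let $A_0=\binom K2\cup E(B)$. Suppose that $A\supset A_0$, that $B'\subset\cl(A)$ is a copy of $B$ with at most $s$ vertices in $K$, and that $z\in K\setminus V(B')$. We can let $z$ play the role of $w$ and embed all the other parts of $F$ into $K\setminus V(B')$. This gives two rules for the graph $\cl(A)$, in which classes refer to $B'$:
\begin{enumerate}[(i)]
\item if $z$ has $s$ neighbours in $P_i$, then it is adjacent to all vertices of every $Q_J$ with $J\ni i$;
\item if $z$ is adjacent to all vertices of all classes $Q_J$, then it is adjacent to all vertices of $B'$.
\end{enumerate}

The function $\rho'(A)=\rho(A_0\cup A)-\rho(A_0)$ is a 1-polymatroid. Fix $z\in K$. Let $Y$ be the set of all edges between $z$ and $\bigcup_JQ_J$, and let $Y_i\subset Y$ consist of the edges going to $\bigcup_{J\ni i}Q_J$. By (i), $\rho'(Y_i)\leq s$. Every edge of $Y$ lies in exactly $k$ of the $2k$ sets $Y_i$, so Shearer's inequality~\cite{Shearer} gives
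$$
k\rho'(Y)\leq\sum_{i=1}^{2k}\rho'(Y_i)\leq2ks.
$$
Indeed, if the edges are added in a fixed order, then, by submodularity, the increment of $\rho'$ at an edge within $Y_i$ is at least its increment within $Y$. By (ii), the set of all edges between $z$ and $U$ has $\rho'$-value at most $2s$.

Now take distinct $z_1,\ldots,z_s\in K$, and let $A$ consist of $A_0$ and all edges between these vertices and $U$. Then $\rho(A)\leq\rho(\binom K2)+e(B)+2s^2$. For any $i$, replacing $s$ vertices of $P_i$ by $z_1,\ldots,z_s$ gives a copy of $B$ in $A$. Every other $z\in K$ is adjacent to $z_1,\ldots,z_s$. So, by (i), $z$ is adjacent in $\cl(A)$ to all vertices of all $Q_J$, and, by (ii), to all of $U$. Finally, every pair inside $U$ now completes a clique of size $|K|+2$. Thus $\cl(A)\supset\binom{K\cup U}2$, which proves~\eqref{eq:increment}.
\end{proof}

\subsection{Lower bound on the weak saturation number}

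\begin{proof}[Proof of Lemma~\ref{lm:wsat-lower}]
Suppose that $H$ is weakly $F$-saturated and $e(H)\leq(e(B)+3s^2)n/T$. We first find a copy of $B$ that is almost isolated in $H$.

\begin{claim}
There are a copy of $B$ in $K_n$ and a set $S\subset V(B)$ with $|V(B)\setminus S|\leq s/10$ such that at most $36s^2$ edges of $H$ meet $S$ and are not edges of $B[S]$.
\label{cl:isolated}
\end{claim}

\begin{proof}
Fix a percolation process from $H$ to $K_n$. List the copies $B_1,B_2,\ldots$ of $B$ in the order of their appearance, breaking ties arbitrarily. Let $S_j$ be the set of vertices of $B_j$ that lie in no earlier copy, and keep only those $j$ with $S_j\neq\varnothing$. These sets partition $[n]$. Put $\sigma_j=|S_j|$ and $b_j=\sigma_j(T-\sigma_j)$. Every vertex of $F$ lies in a copy of $B$ inside $F$. So, as soon as an edge is added, both of its ends lie in copies of $B$. Therefore all edges of $B_j$ meeting $S_j$ belong to $H$, except possibly the edge that completes $B_j$. Let $E_j$ be the set of those that belong to $H$. The sets $E_j$ are disjoint.

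Let $\mu=\min\{\sigma_j,T-\sigma_j\}\leq2b_j/T$. All degrees in $B$ differ from their average by at most $m$, so the degrees in $B_j$ of the vertices of $S_j$ sum to at least $2e(B)\sigma_j/T-m\mu$. At least $b_j-2m\mu$ edges of $B_j$ leave $S_j$. Hence
$$
|E_j|\geq\frac{e(B)\sigma_j}{T}+\frac{b_j}2-\frac{3mb_j}{T}-1\geq\frac{(e(B)-1)\sigma_j}{T}+\frac{b_j}{3},
$$
where we used that $3m/T\leq1/12$ and that either $\sigma_j=T$ or $b_j\geq12$. Let $R=E(H)\setminus\bigcup_jE_j$. Summing over $j$, we get $|R|+\frac13\sum_jb_j\leq4s^2n/T$.

Let $x_j$ be the number of edges of $H$ that meet $S_j$ and are not in $B_j[S_j]$. Such an edge lies in $R$, or it lies in some $E_i$ and has exactly one end in $S_i$. Thus $\sum_jx_j\leq2(|R|+\sum_jb_j)$, and so $\sum_j(x_j+b_j)\leq36s^2n/T$. Therefore $x_j+b_j\leq36s^2\sigma_j/T$ for some $j$. For this $j$, we have $x_j\leq36s^2$ and $T-\sigma_j\leq36s^2/T\leq s/10$.
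\end{proof}

Fix $B$ and $S$ as in Claim~\ref{cl:isolated}, and call the at most $36s^2$ edges mentioned there {\it extra}. We will construct an $F$-closed graph $G\supset H$ that is not complete, which is a contradiction.

For $z\notin V(B)$, let $I(z)$ be the set of all $i$ such that $z$ has at least $s/2$ neighbours in $P_i\cap S$ in the graph $H$. Then $\sum_z|I(z)|\leq72s$. Let $X$ consist of the vertices of $V(B)\setminus S$, the vertices incident with at least $t/10$ extra edges, and the vertices $z\notin V(B)$ with $|I(z)|\geq k$. There are at most $s/10$ vertices of each kind, so $|X|\leq3s/10$. Put $U=V(B)\setminus X$. The graph $G$ consists of
\begin{itemize}
\item the edges of $H$ and of $B$;
\item all pairs that meet $X$, and all pairs that do not meet $U$;
\item for all $z\notin V(B)\cup X$, $i\in I(z)$ and $J\ni i$, all pairs between $z$ and $P_i\cup Q_J$.
\end{itemize}
It has the following two properties.
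\begin{enumerate}[(a)]
\item Every $u\in U$ has at most $t/10+|X|+72s\leq t/5$ neighbours besides its neighbours in $B$.
\item Let $z\notin V(B)\cup X$. For each of the at least $k+1$ indices $i\notin I(z)$, the vertex $z$ has fewer than $s/2$ neighbours in $P_i\cap U$. There is a $J$ disjoint from $I(z)$, and $z$ has fewer than $t/10$ neighbours in $Q_J\cap U$.
\end{enumerate}
By (a), the vertices of $U$ have degree less than $T-1$, so $G\neq K_n$. Suppose that a missing edge $f$ completes a copy of $F$. Then $f$ has an end $u\in U$ and no end in $X$. The vertices of $U$ have degree less than $T$ in $G+f$, so none of them lies in the copy of $Z$. Hence $u$ lies in the copy $B'$ of some $B_N$.

\begin{claim}
$V(B')\subset U\cup X$, and the class of every vertex of $U':=V(B')\cap U$ has the same label in $B'$ as in $B$.
\label{cl:labels}
\end{claim}

\begin{proof}
Adjacency here refers to $G+f$. The vertex $u$ has at least $T-2m$ neighbours in $V(B')$, and by (a) at most $m$ of them are outside $V(B)$. So $|V(B)\setminus V(B')|\leq3m$. By (b), a vertex $z\in V(B')\setminus(V(B)\cup X)$ would have at most $s/2+|X|+1\leq s$ neighbours in each of $k+1$ classes of $B$. It would then have at least $(k+1)(m-s)-3m>2m$ non-neighbours in $V(B')$, which is impossible. Thus $V(B')\subset U\cup X$, and each of $V(B),V(B')$ has at most $|X|$ vertices outside $U'$.

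Let $C$ be a class of $B$. The set $C\cap U'$ has at least $m$ vertices, and each of them has at most $t/5+1$ neighbours in it. So any two of them have a common non-neighbour in this set. It follows that $C\cap U'$ lies in a single class $\varphi(C)$ of $B'$. Every class of $B'$ meets $U'$, so $\varphi$ is onto, and hence a bijection. Therefore $C\cap U'=\varphi(C)\cap U'$, and the sizes of $C$ and $\varphi(C)$ differ by at most $|X|<t$. So these classes have the same size and the same label.
\end{proof}

If $f$ is an edge of $B'$, then both of its ends lie in $U'$, and Claim~\ref{cl:labels} gives $f\in E(B)\subset E(G)$, a contradiction. So $f=zu$, where $z$ is the image of $w$ and $u$ lies in the image of $N$. As $z\notin U\cup X$, property (b) applies to $z$. If $N=N_{i,J}$, then $u\in P_i\cup Q_J$, and $z$ has at least $s-1-|X|\geq s/2$ neighbours in $P_i\cap U$ in the graph $G$. Hence $i\in I(z)$ and $f\in E(G)$, a contradiction. If $N=N_i$, then $z$ has at least $m-1-|X|>t/10$ neighbours in every $Q_J\cap U$, contrary to (b). Thus $G$ is $F$-closed, and the proof is complete.
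\end{proof}

\begin{remark}
The order of the gap in Theorem~\ref{th:gap} is optimal, since $c_F\leq\delta(F)-1$ for every $F$ (see~\cite{TZcomb}). In fact, a standard use of count matroids (cf.~\cite{PikhurkoPhD}) shows that always
\begin{equation}
c_F\leq2a_F+1.
\label{eq:factor2}
\end{equation}
Let $a=\lfloor(\delta(F)-1)/2\rfloor$. The function $\rho(A)=\min_{W\subset[n]}\big(a|W|+|A\setminus\binom W2|\big)$ is the rank function of a count matroid, and $\rho(E(K_n))=an$ for large $n$. Any set $S$ of vertices of a copy $F'$ of $F$ meets at least $a|S|$ edges of $F'\setminus e$. Hence $\rho(E(F')\setminus e)=a|V(F)|=\rho(E(F'))$, and so $a_F\geq a$.
\end{remark}

\section{The second-order term of the weak saturation number}
\label{sc:tuza}

\begin{theorem}
There exists a connected graph $F$ such that
$$
\wsat(K_n,F)=c_Fn+\Theta\left(\frac{n}{\log n}\right).
$$
\label{th:tuza}
\end{theorem}

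We design $F$ so that an economical weakly saturated graph consists of cliques of the same size, which join a growing complete graph one at a time. A clique can join at the lowest price only if it is linked in a prescribed way to four cliques that join later. In the order of joining, this forces almost every clique to define an interval that contains two disjoint intervals of the same kind. Intervals cannot be halved more than $\log_2n$ times, and so a proportion $\Omega(1/\log n)$ of the cliques have to pay more.

\subsection{The graph $F$}

The notation of Section~\ref{sc:gap} is not used below. Set
$$
T=10^7,\qquad c=\frac1T\left(\binom{T+1}2+23\right)=\frac{T+1}2+\frac{23}T.
$$
For $i\in\{1,2,3\}$, a {\it link of type $i$} from a set $A$ to a disjoint set $A'$ is a complete bipartite graph with $8-i$ vertices in $A$ and $i+1$ vertices in $A'$. Thus every link has nine vertices, at least five in $A$ and between two and four in $A'$.

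Let $\Gamma$ consist of a clique $Z$ of size $2T$, cliques $W_0,\ldots,W_4$ of size $T$, all six disjoint, and eight vertex-disjoint links. Three of the links, one of each type, go from $Z$ to $W_0$. The other five, with their types, are
\begin{equation}
W_0\xrightarrow{\;2\;}W_1\xrightarrow{\;1\;}W_2\xrightarrow{\;1\;}W_3\xrightarrow{\;3\;}W_4,\qquad W_0\xrightarrow{\;1\;}W_4.
\label{eq:pattern}
\end{equation}
We call $W_0$ the {\it root} of $\Gamma$. Fix a vertex $z\in Z$ that lies in no link, and let $\Gamma_u=\Gamma+uz$ for $u\in W_0$. Let $D$ consist of two disjoint $T$-cliques and a $K_{2,2}$ between them. The graph $F$ is obtained from the disjoint union of $K_T$, $D$ and all $\Gamma_u$, $u\in W_0$, by adding an {\it apex} adjacent to all other vertices. We will prove that $\wsat(K_n,F)=cn+\Theta(n/\log n)$, which in particular gives $c_F=c$.

\subsection{Upper bound}

Let $n$ be large, $L=\lfloor\frac12\log_4n\rfloor$ and $Y=\big\lfloor\frac{n-2|V(F)|}{T(L+1)}\big\rfloor$. On $\Lambda=\{0,\ldots,L\}\times\{0,\ldots,Y-1\}$, consider the partial maps
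$$
g_1(\ell,y)=(\ell,y+4^\ell),\qquad g_2(\ell,y)=(\ell-1,y+4^{\ell-1}),\qquad g_3(\ell,y)=(\ell+1,y+4^\ell),
$$
each defined whenever its value lies in $\Lambda$. (This is a standard F\o lner-type set for the Baumslag--Solitar group $BS(1,4)$.) The maps are injective and increase $y$. Call $(\ell,y)$ {\it interior} if $0<\ell<L$ and $4^\ell\leq y<Y-4^\ell$. An interior point $\lambda$ has a preimage under each $g_i$ and satisfies
\begin{equation}
g_3g_1g_1g_2(\lambda)=g_1(\lambda),
\label{eq:relation}
\end{equation}
both sides being defined. The number of other points is $O(Y+4^L)=O(n/\log n)$.

Split $[n]$ into a set $K_0$ of size $2|V(F)|$, sets $U_\lambda$, $\lambda\in\Lambda$, of size $T$, and $O(\log n)$ leftover vertices. Fix $v\in K_0$. The graph $H$ consists of
\begin{itemize}
\item all edges inside $K_0$, all edges at $v$, and all but one of the edges inside each $U_\lambda$;
\item a spanning tree of a link of type $i$ from $U_\lambda$ to $U_{g_i(\lambda)}$, whenever $g_i(\lambda)$ is defined, with all these links vertex-disjoint;
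\item all edges from $K_0$ to the leftover vertices and to the sets $U_\lambda$ with non-interior $\lambda$.
\end{itemize}
Then $e(H)\leq|\Lambda|\big(\binom{T+1}2-1+24\big)+O(n/\log n)\leq cn+O(n/\log n)$.

We may add any edge that completes a copy of $K_T$, $D$ or $\Gamma_u$ avoiding $v$, since $v$ can serve as the apex and the rest of $F$ fits into $K_0$. First use $K_T$ to complete every $U_\lambda$. Then use $D$ to complete all links, by repeatedly joining the ends of paths of length 3. Next, starting from $K=K_0$, add the sets $U_\lambda$ to a clique $K$ in non-decreasing order of $y$. If $\lambda$ is interior, then its three incoming links come from $K$. By~\eqref{eq:relation}, $U_\lambda$ is the root of a copy of $\Gamma$ with $Z\subset K\setminus v$. Using the graphs $\Gamma_u$, we join every $u\in U_\lambda$ to all vertices of $K$ outside the three incoming links. Now, whether $\lambda$ is interior or not, each $u\in U_\lambda$ has at least $T-2$ neighbours in $K\setminus v$, and $K_T$ supplies all remaining edges between $U_\lambda$ and $K$. The leftover vertices are added in the same way. Hence $\wsat(K_n,F)\leq cn+O(n/\log n)$.

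\subsection{Lower bound}

Let $n\geq2T$, let $H$ be weakly $F$-saturated, and put $x=e(H)-cn$. We have to show that $x=\Omega(n/\log n)$. For disjoint sets $A,A'$, let $H[A,A']$ be the bipartite graph formed by the edges of $H$ between them. Let $\overline H[A,A']$ be obtained from it by making every component complete bipartite. This graph only grows when $A'$ is enlarged.

We run an auxiliary algorithm. Its state is a partition of $[n]$ into a {\it core} $K$, several {\it live blocks} of size $T$, and {\it unused} vertices. Each live block $U$ has an {\it anchor} $v_U\in K$. Initially all vertices are unused. The graph $G$ of the current state is the union of $H$, the clique on $K$, the cliques on the sets $U\cup v_U$, and the graphs $\overline H[U,K\setminus v_U]$ and $\overline H[U,U']$, over all distinct live blocks $U,U'$. Note that all edges of $G$ at unused vertices belong to $H$.

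A {\it near-clique} is a set of vertices containing at most one non-edge of $G$. A near-clique $C$ is {\it active} if it is neither a subset of $K$ nor of the form $U\cup v_U$, and either $|C|=2T$, or $|C|=T+1$ and $C\cap K\neq\varnothing$. The algorithm performs the following steps, in any order, as long as one is available.
\begin{enumerate}[(S1)]
\item If an active near-clique consists of a vertex $v\in K$ and $T$ unused vertices, make these $T$ vertices a live block with anchor $v$.
\item If $C$ is an active near-clique not of this form, move to the core all unused vertices of $C$ and all live blocks that meet $C$.
\item Suppose that there is no active near-clique. If $G$ contains a copy of $\Gamma$ whose root is a live block $U$, together with an apex adjacent to all vertices of this copy, move $U$ to the core.
\end{enumerate}
Every step enlarges the core or creates a block, so the algorithm terminates. We still use the word {\it block} for a set that has been moved to the core. Whenever there is no active near-clique, the following holds:
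\begin{enumerate}[$(*)$]
\item every near-clique of size at least $2T$ lies in $K$; and if $v\in K$ and $A\cup v$ is a near-clique with $v\notin A$, $|A|=T$, then $A\subset K$ or $A$ is a live block with anchor $v$.
\end{enumerate}
In particular, in (S3) the clique $Z$ and the apex lie in $K$, and each $W_j$ is either a subset of $K$ or a live block anchored at the apex.

\begin{claim}
At termination, $K=[n]$.
\end{claim}

\begin{proof}
We show that the final graph $G$ is $F$-closed. Then $G=K_n$, and $(*)$ gives the claim. Suppose that a missing edge $f$ completes a copy of $F$. By $(*)$, the apex $v$ and all copies of $Z$ lie in $K$, and each of the other designated cliques of $F$ lies in $K$ or is a live block with anchor $v$. So $f$ is not inside one of these cliques and is not incident with $v$.

If $f$ belongs to a link or to the $K_{2,2}$ of $D$, then its ends are joined by a path of length 3 in $G$ between the same two cliques. They do not both lie in $K$, so this path is contained in a graph $\overline H[U,K\setminus v_U]$ or $\overline H[U,U']$. This graph then contains $f$, a contradiction. Finally, if $f$ is the edge $uz$ of some $\Gamma_u$, then the root is not inside $K$. So it is a live block, and (S3) is available, again a contradiction.
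\end{proof}

We now charge every edge of $H$ to exactly one step. An edge inside a set $U\cup v_U$ is charged to the step that creates $U$. Any other edge is charged to the step after which both of its ends are in the core for the first time. The {\it surplus} of a step is the number of edges charged to it minus its {\it price}. The price of (S1) is $cT-24=\binom{T+1}2-1$, so its surplus is non-negative. The price of a step that moves $\sigma$ unused vertices and $r$ blocks to the core is $c\sigma+24r$. The prices sum to $cn$, and so the surpluses sum to $x$.

\begin{claim}
Every step {\rm(S2)} has surplus at least $1$. Every step {\rm(S3)} has a non-negative integer surplus. If the latter is zero, then the edges of $H[U,K\setminus v_U]$ form spanning trees of three vertex-disjoint links from $K$ to $U$, one of each type.
\label{cl:surplus}
\end{claim}

\begin{proof}
Consider (S2), and let $q$ be the number of charged edges with no unused end. All pairs of the $r$ blocks, except possibly one, are joined by an edge in $G$, and hence in $H$. So $q\geq\binom r2-1$, which implies $q-24r\geq-301$.

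Suppose that $\sigma\geq1$. At least $\sigma(2|C|-\sigma-1)/2-1$ charged edges have an unused end. If $|C|=T+1$, then $\sigma\leq T-1$, and this number exceeds $c\sigma$ by $\sigma(T-\sigma)/2-23\sigma/T-1$. If $|C|=2T$, it exceeds $c\sigma$ by $\sigma(3T-\sigma-2)/2-23\sigma/T-1$. Both quantities are at least $T/2-50$, so the surplus is at least $T/2-351\geq1$.

Suppose that $\sigma=0$, so that $r\geq1$. If $r\geq50$, then $q-24r\geq r(r-49)/2-1\geq1$. If $r<50$, take a live block $U$ meeting $C$ in $j\geq1$ vertices. Then $C$ has at least $\max\{T-j,1\}$ vertices outside $U\cup v_U$, and at least $T-2$ edges of $G$ join them to $U$. These edges lie in $\overline H[U,K\setminus v_U]$ or in the graphs $\overline H[U,U']$, where $U'$ meets $C$. All edges of $H$ in these graphs are charged to the step. A bipartite graph with $y$ edges has at most $y^2$ edges after its components are completed. Hence $q\geq\sqrt{T-2}>24\cdot49+1$, as needed.

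In (S3), the charged edges are those of $H[U,K\setminus v_U]$. The graph $\overline H[U,K\setminus v_U]$ contains three vertex-disjoint links from $K$ to $U$, one of each type. Their 27 vertices lie in at most three components of $H[U,K\setminus v_U]$, so this graph has at least 24 edges. Equality holds only if its edges form three trees, each spanning one of the links.
\end{proof}

Call a step of kind (S2) or (S3) {\it wasteful} if its surplus is positive. Call a block {\it tight} if the step that moves it is not wasteful; such a block is moved alone, by (S3). Call a block {\it spoiled} if it is not tight or meets an edge charged to a wasteful step. By Claim~\ref{cl:surplus}, $x\geq0$ and there are at most $x$ wasteful steps. Each of them has $\sigma,r\leq2T$, so $O(x)$ edges are charged to them in total. Hence there are $O(x)$ spoiled blocks, and the total number $N$ of blocks satisfies
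\begin{equation}
n\leq TN+2Tx.
\label{eq:blocks}
\end{equation}
Identify the blocks with $1,\ldots,N$ in the order in which they enter the core, breaking ties arbitrarily. A tight block $W$ has three trees given by Claim~\ref{cl:surplus}. If the vertices outside $W$ of its tree of type $i$ all lie in a single block, denote that block by $\pi_i(W)$. Then $\pi_i(W)<W$.

\begin{claim}
Consider the copy of $\Gamma$ used at a step {\rm(S3)}, and one of its links $W\xrightarrow{\,i\,}W'$ from~\eqref{eq:pattern}. If $W$ is an unspoiled block that is live at this step, then $W'$ is a tight block that is live at this step, and $\pi_i(W')=W$.
\label{cl:parent}
\end{claim}

\begin{proof}
By $(*)$, $W'$ is a subset of $K\setminus v_W$ or a live block with anchor $v_W$. Suppose that $W'$ is already in the core $K'$ just before $W$ is moved. Then the link is contained in $\overline H[W,K'\setminus v_W]$. This is impossible: the link has at least five vertices in $W$, while each tree of the tight block $W$ has at most four.

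So $W'$ is a live block, and it is moved later than $W$. The link is contained in $\overline H[W,W']$. Thus $H[W,W']$ has an edge, and this edge is charged to the step that moves $W'$. Since $W$ is unspoiled, $W'$ is tight. The link lies in the completion of one of the trees of $W'$. Both have nine vertices, so they have the same vertex set. Hence this tree has type $i$, and $\pi_i(W')=W$.
\end{proof}

For a tight block $U$, let $W_0=U,W_1,\ldots,W_4$ be the cliques of the copy of $\Gamma$ that was used to move it. Call $U$ {\it good} if $W_0,\ldots,W_3$ are unspoiled blocks. Suppose that $U$ is tight but not good, and let $j\leq3$ be the first index for which $W_j$ is not an unspoiled block. By Claim~\ref{cl:parent}, $W_j$ is a block, hence a spoiled one, and $U$ can be recovered from $j$ and $W_j$ by applying the maps $\pi_i$. Therefore the number $g$ of good blocks satisfies $N-g=O(x)$.

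For a good block $U$, Claim~\ref{cl:parent} gives
$$
\pi_2(W_1)=U,\quad\pi_1(W_2)=W_1,\quad\pi_1(W_3)=W_2,\quad\pi_3(W_4)=W_3,\quad\pi_1(W_4)=U.
$$
So $U<W_1<W_2<W_3<W_4$, and each of the maps $U\mapsto W_j$ is injective on the set of good blocks. Put $d(W)=W-\pi_1(W)$ if $\pi_1(W)$ is defined, and $d(W)=1$ otherwise. Then $1\leq d(W)\leq N$ for every block $W$. For a good block $U$, we have
$$
d(W_2)+d(W_3)=W_3-W_1\leq W_4-U=d(W_4).
$$
By the inequality between the arithmetic and geometric means,
\begin{equation}
\log_2d(W_2)+\log_2d(W_3)\leq2\log_2d(W_4)-2.
\label{eq:halving}
\end{equation}
Let $\Phi=\sum_W\log_2d(W)$, where the sum is over all blocks. Summing~\eqref{eq:halving} over all good $U$ and using injectivity, we obtain
$$
2\big(\Phi-(N-g)\log_2n\big)\leq2\Phi-2g.
$$
Thus $g\leq(N-g)\log_2n$, and so $N=O(x\log n)$. By~\eqref{eq:blocks}, $n=O(x\log n)$. This completes the proof of Theorem~\ref{th:tuza}.\qed

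\section{Open questions}
\label{sc:open}

Theorem~\ref{th:gap} determines the order of the worst-case gap, but not the best constant, and the value of $\eta$ given by our proof is tiny. Together with~\eqref{eq:factor2}, it shows that
$$
1<\lim_{\delta\to\infty}\ \sup_{F:\,\delta(F)\geq\delta}\ \frac{c_F}{a_F}\leq2.
$$
What is the value of this limit? Is it the same when matroids are replaced by polymatroids?

We do not know whether $n/\log n$ is the largest possible order of $\wsat(K_n,F)-c_Fn$. Is there a graph $F$ for which this difference is larger, say of order $n/\log\log n$?

Our counterexample to Tuza's conjecture has a very large minimum degree, and it would be interesting to find the smallest $\delta(F)$ for which the conjecture fails. Its constant $c_F$ is rational, so it does not settle whether $c_F$ can be irrational; see~\cite{AH} for the description of all rational values.

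\end{document}
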